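\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\title{An Osgood criterion for gelation in Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a solution of Smoluchowski's coagulation equation loses mass in finite time if and only if $\int_1^\infty (xK(x,x))^{-1/2}dx$ is finite. This holds for all weak solutions of finite mass, and for a class of kernels $K$ dominated by collisions between clusters of comparable size. The new part is conservation of mass when the integral diverges. In particular, the kernel $\sqrt{xy}\,(\log(e+x)\log(e+y))^{\alpha/2}$ gels exactly when $\alpha>2$. For kernels of homogeneity one in this class we prove that the logarithm of the typical cluster size is of order $\sqrt t$. Finally we identify gelation with the strictness of a pure-jump local martingale.
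\end{abstract}

\maketitle

\section{Introduction}

Smoluchowski's equation describes a population of clusters in which two clusters of sizes $x$ and $y$ merge at rate $K(x,y)$. Each merger preserves mass. Nevertheless, if $K$ grows fast enough, mass escapes to infinite size in finite time. This phase transition is called gelation, and deciding which kernels produce it is one of the basic problems of the subject (cf. \cite{Aldous, Laurencot}).

Mass is conserved when $K(x,y)\le C(x+y)$, see \cite{BallCarr}. Gelation for kernels of homogeneity larger than one was established in \cite{Jeon, EMP}. Later work weakened the assumptions, see \cite{Laurencot, AIM}, and Fournier \cite{Fournier} showed that gelation follows, in essence, from
\begin{equation}\label{eq:test}
\int_1^\infty \frac{dx}{\sqrt{x\,K(x,x)}}<\infty.
\end{equation}
The converse is the difficult direction. The standard test case is a product kernel with $K(x,x)\sim x\log^\alpha x$, for which formal arguments going back to Ernst, Ziff and Hendriks \cite{EZH} suggest the threshold $\alpha=2$. Condition \eqref{eq:test} gives gelation for $\alpha>2$, while moment estimates give conservation only for $\alpha\le1$. To our knowledge the range $1<\alpha\le2$ has remained open, except for dynamics in which only clusters of equal size merge (cf. \cite{BuffetPule, Fournier}). A related gap concerns kernels such as $\sqrt{xy}$. Van Dongen and Ernst \cite{vDE} predicted that the logarithm of the typical size grows like $\sqrt t$, see also \cite{HNV}, but moment estimates bound it only by a multiple of $t$.

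In this note we close both gaps. We prove that \eqref{eq:test} is necessary and sufficient for gelation for all kernels that are \emph{local} in the sense of Section~\ref{Sec:general}. Some such restriction is needed, since the criterion fails for kernels of additive type.

The strategy comes from Keller-Ressel's study \cite{KR} of exponentials of self-exciting jump processes. There the Laplace transform is transported by a scalar differential equation. Sending the initial value to a zero of the vector field shows that expectation is lost precisely when uniqueness fails at that zero, and Osgood's integral \cite{Osgood} decides when this happens. For coagulation, an exact transport formula is available for the solvable kernels (cf. \cite{MenonPego}), but not for those considered here. We prove a pair of inequalities that can take its place. The main new ingredient is a one-sided estimate, which bounds the mass just above a given size by the mass just below it.

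Section~\ref{Sec:example} treats the logarithmic product kernels and contains the main argument. In Section~\ref{Sec:general} we derive the general criterion and the growth law. In Section~\ref{Sec:martingale} we turn the criterion into a statement on strict local martingales. Two elementary bounds are proved in the appendix.

\section{A borderline family of kernels}\label{Sec:example}

Let $K:(0,\infty)^2\to[0,\infty)$ be symmetric and measurable, and bounded by a multiple of $(1+x)(1+y)$. A \emph{weak solution} is a measurable family $(n_t)_{t\ge0}$ of measures on $(0,\infty)$ with the following two properties. First, the mass $m(t)=\int x\,n_t(dx)$ is bounded and $m_0:=m(0)>0$. Second,
\begin{equation}\label{eq:smol}
\int\psi\,dn_t=\int\psi\,dn_0+\frac12\int_0^t\iint\big[\psi(x+y)-\psi(x)-\psi(y)\big]K(x,y)\,n_s(dx)\,n_s(dy)\,ds
\end{equation}
for all $\psi\in C^2([0,\infty))$ with $\psi(0)=0$ and $\psi,\psi',\psi''$ bounded. The bracket is at most a multiple of $(1\wedge x)(1\wedge y)$ in absolute value, so all integrals converge. Measures on $\mathbb N$ give the discrete coagulation equation. We refer to \cite{Norris, Laurencot} for existence results; uniqueness is never needed. A solution \emph{gels} if $m(t)<m_0$ for some $t$.

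For $\alpha\ge0$ consider
\begin{equation}\label{eq:kernel}
K(x,y)=\sqrt{xy}\,\big(\log(e+x)\log(e+y)\big)^{\alpha/2}.
\end{equation}

\begin{theorem}\label{thm:example}
Let $K$ be given by \eqref{eq:kernel}. If $\alpha\le2$, every weak solution satisfies $m(t)=m_0$ for all $t\ge0$. If $\alpha>2$, every weak solution gels.
\end{theorem}

We use only three properties of this kernel. There are a function $\lambda:(0,\infty)\to(0,\infty)$ and constants $0\le\sigma<\eta\le\frac12$, $\theta\in(1,2)$ and $c_0,C_0>0$ such that for all $0<x\le y$
\begin{enumerate}
\item[(K1)] $(x/y)^\sigma\le\lambda(y)/\lambda(x)\le(y/x)^\sigma$,
\item[(K2)] $K(x,y)\le C_0\,\lambda(x)\lambda(y)\,x^\eta y^{1-\eta}$,
\item[(K3)] $K(x,y)\ge c_0\,x\lambda(x)^2$ whenever $y\le\theta x$.
\end{enumerate}
For \eqref{eq:kernel} we can take $\lambda(x)=\log^{\alpha/2}(e^{1+2\alpha}+x)$, $\sigma=\frac14$ and $\eta=\frac12$. Note that (K1) and (K2) imply the growth bound on $K$ required above. Unless stated otherwise, the letters $c,C$ denote positive constants that depend only on $\sigma,\eta,\theta,c_0,C_0$ and may change between occurrences.

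Define
\[
\Phi(t,q)=\int xe^{-qx}\,n_t(dx),\qquad R(q)=q\,\lambda(1/q),
\]
with $R(0)=0$. By (K1), $R$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For $q>0$ let $g(\tau,q)$ solve
\begin{equation}\label{eq:ode}
\partial_\tau\,g(\tau,q)=R(g(\tau,q)),\qquad g(0,q)=q,
\end{equation}
so that $\int_q^{g(\tau,q)}dv/R(v)=\tau$. If the solution blows up, we set $g=\infty$ from then on, and $\Phi(0,\infty)=0$. The next lemma compares the evolution of $\Phi$ with this flow.

\begin{lemma}\label{lem:transform}
Assume \textup{(K1)--(K3)}. For every weak solution, $m$ is non-increasing, and
\begin{equation}\label{eq:transform}
-C\,m_0\,\frac{\sqrt{m_0t}}{\tau}\;\le\;\Phi(t,q)-\Phi\big(0,g(\tau,q)\big)\;\le\;C\,m_0\,\frac{\tau}{\sqrt{m_0t}}
\end{equation}
for all $t,\tau,q>0$.
\end{lemma}

Let us first deduce Theorem~\ref{thm:example}. As $q\downarrow0$, the value $g(\tau,q)$ decreases to a limit $g_0(\tau)\in[0,\infty]$, and \eqref{eq:transform} becomes
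\begin{equation}\label{eq:limit}
-C\,m_0\,\frac{\sqrt{m_0t}}{\tau}\;\le\;m(t)-\Phi\big(0,g_0(\tau)\big)\;\le\;C\,m_0\,\frac{\tau}{\sqrt{m_0t}}.
\end{equation}
If $\int_0^1dv/R(v)=\infty$, then $g_0\equiv0$. Since $\Phi(0,0)=m_0$, letting $\tau\to\infty$ in the left inequality gives $m(t)=m_0$. If the integral is finite, then $g_0(\tau)\to\infty$ as $\tau\to\infty$. Letting first $t$ and then $\tau$ tend to infinity in the right inequality gives $m(t)\to0$. For the kernel \eqref{eq:kernel} the integral is finite exactly when $\alpha>2$, which proves the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:transform}]
\emph{Step 1: Logarithmic size.} Put
\[
U(t,z)=\Phi(t,e^{-z}),\qquad a(z)=\lambda(e^z),\qquad u=a\,\partial_zU\ge0.
\]
By (K1), the function $\log a$ is $\sigma$-Lipschitz. Write $\mu_t(dx)=x\,n_t(dx)$ and $q=e^{-z}$. Taking $\psi(x)=xe^{-qx}$ in \eqref{eq:smol} and using the symmetry of $K$, we get
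\begin{equation}\label{eq:flux}
\begin{split}
U(t,z)&=U(0,z)-\int_0^tJ(s,z)\,ds,\\
J(t,z)&:=\iint e^{-qx}K(x,y)\frac{1-e^{-qy}}{y}\,\mu_t(dx)\,\mu_t(dy).
\end{split}
\end{equation}
Thus $U$ is non-increasing in $t$, and so is $m(t)=U(t,\infty)$. In particular $0\le U\le m_0$. The flux $J$ is locally bounded, so $U$ is jointly continuous. Since $\partial_z^2U$ is bounded, $u$ is jointly continuous too.

Set $\gamma=(\sigma+\eta)/2$ and $k_z(w)=e^{-\gamma|z-w|}a(w)$. The weight $k_z$ increases from $0$ to $a(z)$ on $(-\infty,z]$ and decreases to $0$ on $[z,\infty)$. Moreover $|k_z'|\ge(\gamma-\sigma)k_z$ almost everywhere. We measure the mass below and above the level $z$ by
\begin{equation}\label{eq:upm}
\begin{split}
u_-(t,z)&=\int_{-\infty}^ze^{-\gamma(z-w)}u(t,w)\,dw=\int_{-\infty}^z\big(U(t,z)-U(t,w)\big)\,|k_z'(w)|\,dw,\\
u_+(t,z)&=\int_z^\infty e^{-\gamma(w-z)}u(t,w)\,dw=\int_z^\infty\big(U(t,w)-U(t,z)\big)\,|k_z'(w)|\,dw,
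\end{split}
\end{equation}
where the second expressions follow from Tonelli's theorem. Both functions are jointly continuous, and
\begin{equation}\label{eq:space}
\partial_zu_-=u-\gamma u_-,\qquad\partial_zu_+=\gamma u_+-u,\qquad u_+\le m_0\,a.
\end{equation}
By Lemma~\ref{lem:flux} in the appendix, for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:fluxbounds}
c\,u^2\;\le\;J\;\le\;J_\epsilon:=(u+u_-)\big(C_\epsilon(u+u_-)+\epsilon\,u_+\big).
\end{equation}
The kernel enters the rest of the proof only through \eqref{eq:fluxbounds}.

It suffices to prove \eqref{eq:transform} when $g(\tau,q)$ is finite. Indeed, otherwise the left inequality is trivial, and the right one follows by letting the time parameter of $g$ increase to the blow-up time. We therefore write $q=e^{-z_1}$ and $g(\tau,q)=e^{-z_0}$, so that
\[
\tau=\int_{z_0}^{z_1}\frac{dw}{a(w)},\qquad\Phi(t,q)-\Phi(0,g(\tau,q))=U(t,z_1)-U(0,z_0).
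\]

\emph{Step 2: The upper bound.} This is a form of the argument in \cite{EMP, Fournier}. By \eqref{eq:flux} and \eqref{eq:fluxbounds} we have $\int_0^tu(s,w)^2ds\le Cm_0$ for every $w$. For $s\le t$, monotonicity in time gives
\[
U(t,z_1)-U(0,z_0)\le U(s,z_1)-U(s,z_0)=\int_{z_0}^{z_1}u(s,w)\,\frac{dw}{a(w)}.
\]
Averaging over $s\in[0,t]$ and applying the Cauchy--Schwarz inequality bounds the left side by $C\tau\sqrt{m_0/t}$, as required.

\emph{Step 3: A one-sided estimate.} We claim that
\begin{equation}\label{eq:onesided}
u_+(t,z)\le B\Big(u_-(t,z)+\sqrt{m_0/t}\Big),\qquad t>0,\ z\in\RR,
\end{equation}
for a constant $B\ge1$ that depends only on the constants in (K1)--(K3).

We first control the change of $u_\pm$ in time. The Cauchy--Schwarz inequality and (K1) give
\[
u_+(t,z)^2\le\int_z^\infty k_z(w)u(t,w)^2dw\int_z^\infty\frac{e^{-\gamma(w-z)}}{a(w)}\,dw\le\frac{1}{(\gamma-\sigma)a(z)}\int_z^\infty k_z(w)u(t,w)^2dw.
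\]
With the lower bound in \eqref{eq:fluxbounds}, this shows that
\[
\int_z^\infty J(t,w)\,|k_z'(w)|\,dw\ge c_1\,a(z)\,u_+(t,z)^2
\]
for some $c_1>0$. Now insert \eqref{eq:flux} into the right-hand expressions in \eqref{eq:upm}. For $t'<t$ we obtain
\begin{equation}\label{eq:time}
\begin{split}
u_+(t,z)-u_+(t',z)&\le a(z)\int_{t'}^t\big(J_\epsilon-c_1u_+^2\big)(s,z)\,ds,\\
u_-(t,z)-u_-(t',z)&\ge-a(z)\int_{t'}^tJ_\epsilon(s,z)\,ds.
\end{split}
\end{equation}
Both integrands are continuous.

Fix $\epsilon=c_1/8$, and then $B\ge1$ so large that
\begin{equation}\label{eq:B}
\frac{8C_\epsilon}{B}+\frac1{2B^2}<\frac{c_1}2.
\end{equation}
For $\delta>0$ define
\[
G(t,z)=u_-(t,z)+\sqrt{m_0/t}+\delta\cosh(\gamma z).
\]
We show that $u_+<BG$ everywhere, and \eqref{eq:onesided} then follows as $\delta\downarrow0$.

Suppose that the closed set $\{u_+\ge BG\}$ is not empty. Since $u_+\le m_0a(0)e^{\sigma|z|}$ and $\sigma<\gamma$, on this set $z$ is bounded and $t$ is bounded away from $0$. Hence it contains a point $(t,z)$ with minimal $t$. At this point $u_+=BG$, and $z$ maximizes $(u_+-BG)(t,\cdot)$. By \eqref{eq:space},
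\[
\gamma BG-u=\partial_zu_+=B\,\partial_zG\ge B(u-\gamma G).
\]
Therefore $u\le2\gamma G\le G$, and so $u+u_-\le2G=2u_+/B$. It follows that
\[
(1+B)\,J_\epsilon\le4\Big(\frac{2C_\epsilon}B+\epsilon\Big)u_+^2.
\]
Next, using $\sqrt{m_0/t}\le G$ and $u_+\le m_0a$, we find
\[
\frac1t\le\frac{u_+^2}{B^2m_0}\le\frac{a\,u_+}{B^2},\qquad\text{and hence}\qquad\frac B{2t}\sqrt{\frac{m_0}t}\le\frac{u_+}{2t}\le\frac{a\,u_+^2}{2B^2}.
\]
Combining these bounds with \eqref{eq:time}, we get at the point $(t,z)$
\begin{align*}
\limsup_{t'\uparrow t}\frac{(u_+-BG)(t,z)-(u_+-BG)(t',z)}{t-t'}
&\le(1+B)\,aJ_\epsilon-c_1a\,u_+^2+\frac B{2t}\sqrt{\frac{m_0}t}\\
&\le a\,u_+^2\Big(\frac{8C_\epsilon}B+4\epsilon+\frac1{2B^2}-c_1\Big).
\end{align*}
The right side is negative by \eqref{eq:B}. But all the difference quotients on the left are positive, because $t$ is minimal. This contradiction proves \eqref{eq:onesided}.

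\emph{Step 4: The lower bound.} By \eqref{eq:fluxbounds} and \eqref{eq:onesided},
\begin{equation}\label{eq:monotone}
J\le\bar J:=C(u+u_-)\Big(u+u_-+\sqrt{m_0/t}\Big).
\end{equation}
The function $\bar J$ is continuous for $t>0$, and it no longer involves $U$ above the level $z$. We can therefore compare $U$ with a barrier. Let $p=m_0/\tau$ and, for $A,\delta>0$,
\[
V(z)=\frac{U(0,z_0)}\tau\int_{z_0}^z\frac{dw}{a(w)},\qquad h(t)=\delta+A\Big(p^2t+p\sqrt{m_0t}\Big).
\]
We claim that $U(t,z)+h(t)>V(z)$ for all $t\ge0$ and $z\le z_1$, provided $A$ is a large enough constant.

The claim holds for $z\le z_0$, where $V\le0$. It also holds at $t=0$, since $V(z)\le U(0,z_0)\le U(0,z)$ on $[z_0,z_1]$. If it fails, there are a first time $t>0$ and a point $z\in(z_0,z_1]$ at which equality holds. Then $z$ minimizes $U(t,\cdot)-V$ on $(-\infty,z_1]$, so
\[
U(t,z)-U(t,w)\le V(z)-V(w)\le p\int_w^z\frac{dv}{a(v)},\qquad w\le z.
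\]
Letting $w\uparrow z$ gives $u(t,z)\le p$. Inserting the same bound into \eqref{eq:upm} gives
\[
u_-(t,z)\le p\int_{-\infty}^z\frac{k_z(v)}{a(v)}\,dv=\frac p\gamma.
\]
Consequently
\[
\bar J(t,z)\le Cp\Big(p+\sqrt{m_0/t}\Big)<h'(t)
\]
if $A>2C$. By continuity and \eqref{eq:flux}, the function $U(\cdot,z)+h$ is then strictly increasing just before time $t$. It was therefore below $V(z)$ at earlier times, which contradicts the choice of $t$.

Now take $z=z_1$ and let $\delta\downarrow0$. With $\beta=\sqrt{m_0t}/\tau$ we obtain
\[
U(t,z_1)-U(0,z_0)\ge-Am_0(\beta^2+\beta).
\]
This gives the left inequality in \eqref{eq:transform} when $\beta\le1$. For $\beta>1$ that inequality is trivial as soon as $C\ge1$.
\end{proof}

\begin{remark}
Equation \eqref{eq:ode} plays the part of the generalized Riccati equation in \cite{KR}. In contrast to the affine case, its natural time variable is $\sqrt{m_0t}$ rather than $t$.
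\end{remark}

\begin{remark}
If $u_\pm$ were comparable to $u$, then \eqref{eq:fluxbounds} would read $-\partial_tU\asymp(a\,\partial_zU)^2$. This is the integrated Burgers equation that appears in the formal analysis of \cite{HNV}. The obstruction to a comparison principle is the term $u_+$, which describes large clusters sweeping up smaller ones. Step~3 removes it with an estimate reminiscent of Oleinik's one-sided bound \cite{Oleinik}. Step~4 is then the touching argument familiar from viscosity solutions \cite{CrandallLions}.
\end{remark}

\section{The general criterion}\label{Sec:general}

We call a symmetric measurable kernel \emph{local} if it satisfies (K1)--(K3) for some choice of $\lambda$ and of the constants. In that case $K(x,x)$ is comparable to $x\lambda(x)^2$. Locality is preserved if $K$ is multiplied by a symmetric measurable factor bounded away from $0$ and $\infty$. Two standard families are local:
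\begin{itemize}
\item Product kernels $K(x,y)=r(x)r(y)$, provided that $r(x)/x^\omega$ is non-decreasing and $r(x)/x^{1-\omega}$ is non-increasing for some $\omega\in(0,\frac12]$. Here $\lambda(x)=r(x)/\sqrt x$, $\sigma=\frac12-\omega$ and $\eta=\frac12$.
\item The kernels $x^\kappa y^\nu+x^\nu y^\kappa$ with $0<\kappa\le\nu<1$. Here $\lambda(x)=x^{(\kappa+\nu-1)/2}$, $\sigma=|\kappa+\nu-1|/2$ and $\eta=(1+\kappa-\nu)/2$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $K$ be a local kernel and let $(n_t)$ be a weak solution. The following statements are equivalent:
\begin{enumerate}[(a)]
\item The solution gels.
\item The initial value problem $g'=R(g)$, $g(0)=0$, has a non-negative local solution that is not identically zero.
\item $\displaystyle\int_1^\infty\frac{dx}{\sqrt{x\,K(x,x)}}<\infty$.
\end{enumerate}
If they hold, then $m(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
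The implication from (c) to (a) is known, see \cite{Fournier}, and \cite{EMP, Laurencot} for product kernels. The new implication is from (a) to (c). It needs no moment of $n_0$ other than the mass. In particular, for a local kernel the occurrence of gelation does not depend on the initial data. For the product kernels above, the criterion reads $\int_1^\infty dx/(\sqrt x\,r(x))<\infty$.
\end{remark}

\begin{remark}
The exponent $\eta$ in (K2) cannot be replaced by $0$. The kernel $(x+y)\log^\alpha(e+x\wedge y)$ satisfies (K1), (K3) and this weaker bound, but it gels for every $\alpha>1$, see \cite{Fournier}. Theorem~\ref{thm:general} makes no claim about such kernels, or about kernels that vanish on the diagonal.
\end{remark}

\begin{proof}
Since $K(x,x)$ is comparable to $x\lambda(x)^2$, the substitution $x=1/v$ shows that (c) is equivalent to
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dv}{R(v)}<\infty.
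\end{equation}
The equivalence of \eqref{eq:osgood} and (b) is Osgood's criterion. Indeed, under \eqref{eq:osgood} the inverse of $q\mapsto\int_0^qdv/R(v)$ is a non-zero solution. Conversely, let $g$ be a solution with $g(\tau_1)>0$, and let $\tau_0$ be its last zero before $\tau_1$. Then $\int_0^{g(\tau_1)}dv/R(v)=\tau_1-\tau_0$ is finite.

Lemma~\ref{lem:transform} holds for every local kernel, and hence so does \eqref{eq:limit}. As shown after that display, $m(t)\to0$ if \eqref{eq:osgood} holds, and $m\equiv m_0$ if it fails.
\end{proof}

The next result covers slowly varying perturbations of general kernels of homogeneity one.

\begin{theorem}\label{thm:slow}
Let $H\ge0$ be symmetric and homogeneous of degree one. Assume that $H$ is bounded away from zero near $(1,1)$, and that $H(x,1)/x^\nu$ is bounded on $(0,1]$ for some $\nu>0$. Let $\ell$ be slowly varying at infinity, and bounded away from $0$ and $\infty$ on bounded sets. Let $K$ be a symmetric measurable kernel with
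\[
H(x,y)\min\{\ell(x),\ell(y)\}\le K(x,y)\le H(x,y)\max\{\ell(x),\ell(y)\}.
\]
Then $K$ is local, and a weak solution gels if and only if
\[
\int_1^\infty\frac{dx}{x\sqrt{\ell(x)}}<\infty.
\]
\end{theorem}

\begin{proof}
We may assume $\nu\le\frac12$, and we put $\sigma=\nu/3$. By Potter's bounds \cite[Thm.~1.5.6]{BGT}, the ratio $\ell(x)/\ell(v)$ is at most a constant times $\max\{x/v,v/x\}^{2\sigma}$ for all $x,v>0$. Hence
\[
\lambda(x)=\inf_{v>0}\sqrt{\ell(v)}\,\max\{x/v,v/x\}^\sigma
\]
is comparable to $\sqrt{\ell(x)}$. It satisfies (K1) by construction. For $x\le y$, homogeneity bounds $H(x,y)$ by a multiple of $x^\nu y^{1-\nu}$, and (K1) gives
\[
\max\{\lambda(x)^2,\lambda(y)^2\}\le\lambda(x)\lambda(y)\,(y/x)^\sigma.
\]
Thus (K2) holds with $\eta=2\nu/3>\sigma$. The lower bound on $H$ gives (K3) for $\theta$ close to $1$. It remains to apply Theorem~\ref{thm:general}.
\end{proof}

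When there is no gelation, Lemma~\ref{lem:transform} also determines how fast the clusters grow. Let $X_t$ be the size of the cluster that contains a randomly chosen unit of mass. That is, $X_t$ has law $x\,n_t(dx)/m_0$. Set
\[
\Sigma(x)=\int_1^x\frac{dv}{\sqrt{v\,K(v,v)}}.
\]

\begin{theorem}\label{thm:growth}
Let $K$ be a local kernel with $\Sigma(\infty)=\infty$. For every weak solution and every $b>0$,
\[
\limsup_{t\to\infty}\PP\Big(\Sigma(X_t)>b\sqrt{m_0t}\Big)\le\frac Cb,\qquad
\limsup_{t\to\infty}\PP\Big(\Sigma(X_t)\le b\sqrt{m_0t}\Big)\le Cb.
\]
\end{theorem}

\begin{proof}
At the cost of changing $C$, we may replace $\Sigma(x)$ by $\int_1^xdv/(v\lambda(v))$. Define $q_t$ by $\Sigma(1/q_t)=b\sqrt{m_0t}$, and fix $q_*>0$. For large $t$ we have $g(\tau_t,q_t)=q_*$ with $\tau_t=b\sqrt{m_0t}-\Sigma(1/q_*)$. By \eqref{eq:transform}, every limit point of $\E{e^{-q_tX_t}}=\Phi(t,q_t)/m_0$ as $t\to\infty$ lies between
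\[
\frac{\Phi(0,q_*)}{m_0}-\frac Cb\qquad\text{and}\qquad\frac{\Phi(0,q_*)}{m_0}+Cb.
\]
Letting $q_*\to0$ in the first bound and $q_*\to\infty$ in the second, we see that the limit points lie in $[1-C/b,\,Cb]$. The assertion follows from Markov's inequality in the forms
\[
\PP(q_tX_t>1)\le\frac{1-\E{e^{-q_tX_t}}}{1-e^{-1}},\qquad\PP(q_tX_t\le1)\le e\,\E{e^{-q_tX_t}}.\qedhere
\]
\end{proof}

For $K=H$ as in Theorem~\ref{thm:slow}, the function $\Sigma$ is a multiple of the logarithm. Hence $\log X_t$ is of exact order $\sqrt t$ in probability, which is the order of growth predicted in \cite{vDE}. This applies in particular to $\sqrt{xy}$, to $x\wedge y$, and to $x^\nu y^{1-\nu}+x^{1-\nu}y^\nu$ with $0<\nu<1$. For the kernel \eqref{eq:kernel}, $\log X_t$ is of order $t^{1/(2-\alpha)}$ if $\alpha<2$. In the critical case $\alpha=2$, it is $\log\log X_t$ that is of order $\sqrt t$.

\section{Gelation as a strict local martingale}\label{Sec:martingale}

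The analogy with \cite{KR} can be made exact. Let $K$ be a local kernel, and let $(n_t)$ be a weak solution for which $n_0$ is a probability measure. We define a time-inhomogeneous Markov jump process $Y$ on $[0,\infty)$, with initial law $n_0$ and with $0$ as an absorbing state. In state $x>0$ at time $t$, the process meets a cluster of size $y$ at rate $K(x,y)\,n_t(dy)$. It then jumps to $x+y$ with probability $x/(x+y)$, and to $0$ otherwise. In other words, the two clusters play a fair game for their combined mass.

\begin{theorem}\label{thm:martingale}
The process $Y$ is a non-explosive pure-jump local martingale with $\E{Y_t}=m(t)$. It is a strict local martingale if and only if \eqref{eq:test} holds.
\end{theorem}

\begin{proof}
Take $\psi(x)=1-e^{-qx}$ in \eqref{eq:smol}. The bracket is negative, so letting $q\to\infty$ shows that $n_t$ has total measure at most one. Hence the jump rate $\int K(x,y)\,n_t(dy)$ is bounded by a multiple of $1+x$, uniformly in $t$.

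Given $x$ and $y$, the jump of $Y$ has mean zero and mean absolute value $2xy/(x+y)\le2x$. Let $T_N$ be the first time at which $Y$ exceeds $N$. The preceding bounds show that $Y$ stopped at $T_N$ is a martingale. Therefore $\PP(T_N<\infty)\le m_0/N$. It follows that $Y$ does not explode and is a non-negative local martingale.

Let $p_t$ be the law of $Y_t$ restricted to $(0,\infty)$. For bounded measurable $\psi$ vanishing outside $(0,N]$, the forward equation reads
\begin{equation}\label{eq:forward}
\int\psi\,dp_t=\int\psi\,dn_0+\int_0^t\iint\Big[\frac x{x+y}\,\psi(x+y)-\psi(x)\Big]K(x,y)\,p_s(dx)\,n_s(dy)\,ds.
\end{equation}
Both sides of \eqref{eq:smol} are now integrals of $\psi$ against finite signed measures on $(0,\infty)$, so \eqref{eq:smol} extends to all bounded measurable $\psi$. By the symmetry of $K$, it shows that \eqref{eq:forward} also holds with $p$ replaced by $n$. The bracket in \eqref{eq:forward} vanishes for $x>N$, and the jump rates are bounded for $x\le N$. Gronwall's inequality for the total variation of $p_t-n_t$ on $(0,N]$ thus gives $p_t=n_t$, and so $\E{Y_t}=m(t)$.

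A non-negative local martingale is a martingale exactly when its expectation is constant. The last assertion therefore follows from Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
Changing the measure with density $Y_{t\wedge T_N}/m_0$ removes the jumps to $0$ before $T_N$. It multiplies the rate of the jump from $x$ to $x+y$ by $(x+y)/x$, so that this rate becomes $K(x,y)\,n_t(dy)$. The result is the self-exciting process of Deaconu, Fournier and Tanr\'e \cite{DFT}, whose explosion represents gelation. The two processes are thus linked by the measure change of Delbaen and Schachermayer \cite{DS}, which is applied to jump processes in \cite[Sec.~4]{KR}.
\end{remark}

\appendix

\section{Two bounds on the flux}

We fix $t$ and $z$ and use the notation of the proof of Lemma~\ref{lem:transform}. We write $\mu=\mu_t$, $q=e^{-z}$ and $s=qx$, so that
\[
u=a(z)\int se^{-s}\,\mu(dx).
\]

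\begin{lemma}\label{lem:flux}
Assume \textup{(K1)--(K3)}. Then $J\ge c\,u^2$. Moreover, for every $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and the constants in \textup{(K1)--(K3)}, such that
\[
J\le(u+u_-)\big(C_\epsilon(u+u_-)+\epsilon\,u_+\big).
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $s_j=\theta^j$ and $I_j=[s_j/q,\,s_{j+1}/q)$. In the definition of $J$, keep only those pairs $(x,y)$ that lie in a common interval $I_j$. By (K1) and (K3),
\[
J\ge c\,a(z)^2\sum_jb_j\,\mu(I_j)^2,\qquad b_j=\theta^{-2\sigma|j|}\,(1\wedge s_j)\,e^{-\theta s_j}.
\]
On the other hand, $u\le\theta\,a(z)\sum_js_je^{-s_j}\mu(I_j)$. The series $\sum_js_j^2e^{-2s_j}/b_j$ converges because $\sigma<\frac12$ and $\theta<2$. The lower bound now follows from the Cauchy--Schwarz inequality.

For the upper bound put $\chi(s)=s^\eta\vee s^{1-\eta}$. By (K2) and symmetry,
\[
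qK(x,y)\le C\lambda(x)\lambda(y)\,\chi(qx)\chi(qy)
\]
for all $x,y$. Since $(1-e^{-qy})/y\le q\,(1\wedge(qy)^{-1})$, we obtain $J\le CPQ$, where
\[
P=\int\lambda(x)\chi(s)e^{-s}\,\mu(dx),\qquad Q=\int\lambda(x)\,(s^\eta\wedge s^{-\eta})\,\mu(dx).
\]
To compare $P$ and $Q$ with $u_\pm$, insert
\[
u(t,w)=a(w)\int xe^{-w}\exp(-xe^{-w})\,\mu(dx)
\]
into \eqref{eq:upm} and exchange the order of integration. In $u_-$ keep only $s\le1$ and $w\in[\log x-1,\log x]$. In $u_+$ keep only $s\ge1$ and $w\in[\log x,\log x+1]$. This yields
\[
u_-\ge c\int_{s\le1}\lambda(x)\,s^\gamma\,\mu(dx),\qquad u_+\ge c\int_{s\ge1}\lambda(x)\,s^{-\gamma}\,\mu(dx).
\]

As $\gamma<\eta$, the region $s\le1$ contributes at most $Cu_-$ to both $P$ and $Q$. For $s\ge1$ we have $\lambda(x)\le a(z)s^\sigma$, and so $\lambda(x)\chi(s)\le a(z)s$. Hence $P\le C(u+u_-)$. For any $N>1$, the region $1\le s\le N$ contributes at most $e^Nu$ to $Q$. The region $s>N$ contributes at most $CN^{\gamma-\eta}u_+$. Altogether
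\[
J\le C(u+u_-)\big(u_-+e^Nu+N^{\gamma-\eta}u_+\big),
\]
and it remains to choose $N$ with $CN^{\gamma-\eta}\le\epsilon$.
\end{proof}

\end{document}
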